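\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
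\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title[Endomorphism algebras of bundles of irrational slope]{Endomorphism algebras of bundles of irrational slope on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Jiang and Liu attached to an irrational number $\theta$ a family of vector bundles $\cO(\theta^-,g)$ of infinite rank on the Fargues--Fontaine curve, and bounded the dimensions of their endomorphism algebras. In this paper, we determine for every $\theta$ exactly which algebras occur, including the infinite-dimensional ones. This gives the sharp dimension bound. As $\theta$ varies, one obtains precisely the locally finite division algebras over $\Qp$ of at most countable dimension.

We also describe the closure relations among the strata defined by these algebras, which proves a form of the semicontinuity expected by Du, Jiang and Liu. In contrast, we show that the limit objects $\cO(\theta^+,f)$ are always decomposable.
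\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vector bundles on the Fargues--Fontaine curve $X$ were classified in \cite{FF}. There is one stable bundle $\cO(\lambda)$ for each rational number $\lambda$, and its endomorphism algebra $D(\lambda)$ is the central division algebra over $\Qp$ with invariant $\lambda$. Guided by Bridgeland's stability conditions \cite{Br} and by Le Bras' description of Banach--Colmez spaces \cite{LB}, Du, Jiang and Liu \cite{DJL} constructed bundles of irrational slope. They found that the endomorphism algebras of these bundles are sensitive to the continued fraction of the slope. Our goal is to determine these algebras completely.

We begin with their construction. Let $\theta=[a_0;a_1,a_2,\cdots]$ be irrational, with convergents $\beta_i=p_i/q_i$. For $i\geq 0$ put
$$E_i\coloneqq\cO(\beta_{2i}),\qquad F_i\coloneqq\cO(\beta_{2i+1}),\qquad D_i\coloneqq\End(E_i)=D(\beta_{2i}).$$
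Two sequences $g=(g_i\colon E_i\to E_{i+1})$ and $f=(f_i\colon F_{i+1}\to F_i)$ of nonzero morphisms define objects
$$\cO(\theta^-,g)\coloneqq\varinjlim E_i,\qquad \cO(\theta^+,f)\coloneqq\varprojlim F_i$$
of $\QCoh(X)$. We write $H(g)\coloneqq\End(\cO(\theta^-,g))$, and we say that a $\Qp$-algebra \emph{occurs at $\theta$} if it is isomorphic to $H(g)$ for some $g$. Let $C$ be the untilt used to define $X$.

\begin{theorem}[{\cite[Theorems 1.9 and 5.14(1)]{DJL}}]\label{thm:DJL}\leavevmode
\begin{enumerate}
\item There is a $\Qp$-linear surjection $\Hom(\cO(\theta^-,g),\cO(\theta^+,f))\to C$.
\item $H(g)$ is a division algebra. If $c(\theta)=\lim_i\gcd(q_{2i},q_{2i+2},\cdots)$ is finite, for instance if the $a_i$ are bounded, then $\dim H(g)$ divides $c(\theta)^2$.
\item For almost every $\theta$, only $\Qp$ occurs.
\item For infinitely many $\theta$, some infinite-dimensional algebra occurs.
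\end{enumerate}
\end{theorem}

This leaves open whether the bound in (2) is attained, which $\theta$ have the property in (4), and which algebras appear. To treat finite and infinite dimensions together, we use supernatural numbers, that is, formal products $\prod_\ell \ell^{n_\ell}$ over all primes with $0\leq n_\ell\leq\infty$. Put
$$\alpha_\ell\coloneqq\liminf_i v_\ell(a_{2i}),\qquad \gamma_\ell\coloneqq\liminf_i v_\ell(q_{2i}),$$
$$a(\theta)\coloneqq\prod_\ell\ell^{\alpha_\ell},\qquad c(\theta)\coloneqq\prod_\ell\ell^{\gamma_\ell},\qquad d(\theta)\coloneqq\gcd\big(a(\theta),c(\theta)^2\big).$$
This $c(\theta)$ is an integer exactly when the limit in Theorem \ref{thm:DJL}(2) is finite, and then the two agree. A division algebra $H$ over $\Qp$ is \emph{locally finite} if each finite subset lies in a finite-dimensional subalgebra. In that case $[H:\Qp]$ denotes the supernatural least common multiple of the dimensions of these subalgebras.

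\begin{definition}\label{def:Delta}
Let $K$ be an algebraic extension of $\Qp$ whose degree $[K:\Qp]=\prod_\ell\ell^{\kappa_\ell}$ divides $c(\theta)$. Let $\Sigma_\theta(K)$ be the set of primes $\ell$ such that
$$\kappa_\ell<\gamma_\ell<\infty\qquad\text{and}\qquad 2\gamma_\ell-\kappa_\ell\leq\alpha_\ell .$$
For such a prime, the $\ell$-primary part of the class of $D_i\otimes_{\Qp}K$ in $\Br(K)$ is independent of $i\gg0$ (see \S\ref{subsec:finite}). Let $\Delta_\ell(K)$ be the central division $K$-algebra that represents it. For $\Sigma\subseteq\Sigma_\theta(K)$, put
$$\Delta_\theta(K,\Sigma)\coloneqq\bigotimes_{\ell\in\Sigma}\Delta_\ell(K).$$
The tensor product is taken over $K$. It is $K$ if $\Sigma$ is empty, and it is the union of the finite subproducts if $\Sigma$ is infinite.
\end{definition}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $\theta$ be any irrational number. The algebras that occur at $\theta$ are exactly the algebras
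$$\Delta_\theta(K,\Sigma),\qquad [K:\Qp]\ \text{ dividing }\ c(\theta),\qquad \Sigma\subseteq\Sigma_\theta(K).$$
Such an algebra determines $\Sigma$ and the isomorphism class of $K$. Each of them is the endomorphism algebra of at least $2^{\aleph_0}$ pairwise non-isomorphic bundles $\cO(\theta^-,g)$.
\end{theorem}

\begin{corollary}\label{cor:dim}
As $g$ varies, $[H(g):\Qp]$ runs through exactly the supernatural divisors of $d(\theta)$. In particular, $\dim H(g)\leq\liminf_i a_{2i}$. Moreover:
\begin{enumerate}
\item $H(g)=\Qp$ for all $g$ if and only if $c(\theta)=1$.
\item $H(g)$ is finite-dimensional for all $g$ if and only if $c(\theta)$ is an integer. The largest dimension is then $d(\theta)$.
\item $H(g)$ is commutative for all $g$ if and only if $d(\theta)=c(\theta)$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $\theta=[0;1,n-1,1,b,1,b,\cdots]$, where $n\geq2$ divides $b$. Then $(p_{2i},q_{2i})\equiv(n-1,n)$ modulo $b$ for $i\geq1$, so $a(\theta)=b$ and $c(\theta)=n$. Theorem \ref{thm:DJL} gives the bound $n^2$ for every $b$. If $b=n$, the algebras that occur are just the fields of degree dividing $n$. If $b=n^2$, every divisor of $n^2$ is a dimension, and the only algebra of dimension $n^2$ is $D(-1/n)$.
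\end{example}

Next we let $\theta$ vary. The following result sharpens parts (3) and (4) of Theorem \ref{thm:DJL}.

\begin{theorem}\label{thm:vary}\leavevmode
\begin{enumerate}
\item A $\Qp$-algebra occurs at some $\theta$ if and only if it is a locally finite division algebra of at most countable dimension.
\item If $H$ is such an algebra and $\dim H=\infty$, the set of $\theta$ at which $H$ occurs has Hausdorff dimension $\frac12$. So does the set of $\theta$ at which some infinite-dimensional algebra occurs.
\item The set of $\theta$ at which an algebra other than $\Qp$ occurs has Hausdorff dimension less than $1$.
\end{enumerate}
\end{theorem}

For instance, both $\overline{\Q}_p$ and $\bigotimes_\ell D(1/\ell)$ occur at suitable slopes.

Du, Jiang and Liu expect the endomorphism algebras to stratify the moduli of the bundles $\cO(\theta^-,g)$, with upper semicontinuous dimension \cite[Remark 5.19]{DJL}. We prove this on the parameter space
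$$\cG_\theta\coloneqq\prod_{i\geq0}\big(\Hom(E_i,E_{i+1})\smallsetminus\{0\}\big).$$
Each factor is open in a Banach space. We give $\cG_\theta$ the box topology, in which arbitrary products of open sets are open.

\begin{theorem}\label{thm:strata}
Every $g\in\cG_\theta$ has a neighbourhood such that $H(g')$ embeds in $H(g)$ for all $g'$ in it. If $H$ occurs at $\theta$, the closure of the stratum $\{g\mid H(g)\simeq H\}$ is
$$\{g\mid H\text{ embeds in }H(g)\}.$$
In particular, $\dim H(g)$ is upper semicontinuous, and $H(g)=\Qp$ on a dense open set.
\end{theorem}

\begin{remark}
The product topology cannot be used here. Changing finitely many $g_i$ does not change $\cO(\theta^-,g)$, so every nonempty stratum is dense in that topology.
\end{remark}

Every nonzero morphism between two colimit objects of slope $\theta$ is an isomorphism \cite[Theorem 5.3]{DJL}. The corresponding statement for limit objects is left open in \cite[Remark 5.4]{DJL}. We show that it always fails, by computing how morphisms act on the Hom-spaces of Theorem \ref{thm:DJL}(1).

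\begin{theorem}\label{thm:limit}
Let $L=\cO(\theta^+,f)$ and $L'=\cO(\theta^+,f')$, and let $S$ run through representatives of the isomorphism classes of the bundles $\cO(\theta^-,g)$. Then each $\Hom(S,L)$ has uncountable dimension over $\End(S)$, and the natural map
$$\Hom(L,L')\longrightarrow\prod_S\Hom_{\End(S)}\big(\Hom(S,L),\Hom(S,L')\big)$$
is surjective. In particular, $\Hom(L,L')\neq0$. Moreover, $L$ is decomposable.
\end{theorem}

The proof of Theorem \ref{thm:main} has two parts. First, $\Hom(E_i,E_{i+1})$ has infinite length over the simple algebra $D_{i+1}\otimes D_i^{\mathrm{op}}$, so it contains every finite-dimensional bimodule. This lets us prescribe exactly which endomorphisms of $E_i$ extend along $g_i$. Second, we use local invariants to find the algebras whose finite-dimensional subalgebras each embed in almost all $D_i$.

The bimodule structure was already used in \cite[Theorem 5.18]{DJL}, through explicit matrices, to place unramified fields inside $H(g)$. The exact sequences attached to Farey triangles come from \cite{DJL,DJL2}. On complex curves, Liu and Ma \cite{LM1,LM2} study similar colimits, which are simple, and their Hermitian--Einstein completions. Sheaves of irrational slope on tubular and elliptic curves are studied in \cite{AK,KL}, and Rapa \cite{Ra} used continued fractions to construct simple objects in the associated hearts. That point of view lies behind \S\ref{sec:limit}.

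\subsection*{Outline of the paper} In \S\ref{sec:prelim}, we collect facts about the curve and about $p$-adic division algebras. In \S\ref{sec:colimit}, we reduce the classification to an embedding problem. In \S\ref{sec:algebras}, we solve this problem and prove Theorems \ref{thm:main}, \ref{thm:vary} and \ref{thm:strata}. Theorem \ref{thm:limit} is proved in \S\ref{sec:limit}. In \S\ref{sec:final}, we discuss extension groups and state a question.

\subsection*{Notation and Conventions} Algebras and their homomorphisms are unital. Dimensions, tensor products of algebras and embeddings are over $\Qp$ unless another field is indicated. The degree of a finite-dimensional division algebra is the square root of its dimension over its centre. The letter $\ell$ denotes any prime, possibly $p$. For $x$ in $\Q$ or $\Q/\Z$, we write $x_\ell$ for the $\ell$-primary part of its class in $\Q/\Z$. Fractions denoting slopes are reduced, with positive denominator. Nonzero torsion sheaves have slope $\infty$. Our $g_i$ is called $g_{2i}$ in \cite{DJL}.

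\section{Division algebras and Fargues--Fontaine curves}\label{sec:prelim}

\subsection{Fargues--Fontaine curves} Fix a complete algebraically closed extension $C$ of $\Qp$, and let $X$ be the schematic Fargues--Fontaine curve attached to $C^\flat$ and $\Qp$. It is a separated regular Noetherian scheme of dimension one. Thus every quasi-coherent sheaf is the directed union of its coherent subsheaves, and $\Hom(A,-)$ commutes with filtered colimits when $A$ is coherent.

\begin{theorem}[{\cite[Chapters 5, 6 and 8]{FF}}]\label{thm:FF}\leavevmode
\begin{enumerate}
\item The bundle $\cO(d/h)$ is stable of degree $d$ and rank $h$, and every vector bundle is a direct sum of such bundles. We have $\cO(\lambda)^\vee\simeq\cO(-\lambda)$, and $\cO(\lambda)\otimes\cO(\mu)$ is semistable of slope $\lambda+\mu$.
\item $\Hom(\cO(\lambda),\cO(\mu))$ is zero for $\lambda>\mu$, and is an infinite-dimensional $\Qp$-Banach space for $\lambda<\mu$. Composition is continuous.
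\item $\Ext^1(\cO(\lambda),\cO(\mu))=0$ for $\lambda\leq\mu$.
\item $D(\lambda)=\End(\cO(\lambda))$ is a central division algebra over $\Qp$ with invariant $\lambda$.
\end{enumerate}
\end{theorem}

Part (2) of the next lemma is contained in \cite[proof of Proposition 4.11]{DJL} and in \cite[\S3]{DJL2}. We give the short argument.

\begin{lemma}\label{lem:farey}\leavevmode
\begin{enumerate}
\item The only nonzero quotient of $E_i$ with slope less than $\beta_{2i+1}$ is $E_i$ itself.
\item Every nonzero morphism $E_i\to E_{i+1}$ is injective, with cokernel $F_i^{\oplus a_{2i+2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $u=(p_{2i},q_{2i})$ and $w=(p_{2i+1},q_{2i+1})$ form a basis of $\Z^2$. Write the class $(\deg,\rank)$ of a nonzero coherent sheaf as $xu+yw$, and put $a=a_{2i+2}$, so that $E_{i+1}$ has class $u+aw$. The slope is less than $\beta_{2i+1}$ if and only if $x\geq1$. It is at least $\beta_{2i}$ if and only if $y\geq0$, and at least $\beta_{2i+2}$ if and only if $y\geq ax$.

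By stability, a quotient as in (1) has $x\geq1$ and $y\geq0$. So its rank is at least $q_{2i}$, and the kernel is zero. This proves (1), and also the injectivity in (2), since $\beta_{2i+2}<\beta_{2i+1}$.

The cokernel $Q$ in (2) has class $aw$. If $Q$ were not semistable, it would have a quotient with $x\geq1$. As a quotient of $E_{i+1}$, this sheaf has $y\geq ax$. Its rank is then at least $q_{2i}+aq_{2i+1}>\rank Q$, which is impossible.
\end{proof}

\subsection{Division algebras} We use the following standard facts (see \cite[Chapters 12--14 and 17]{Pi}). Over any field, we have the Skolem--Noether theorem, the double centralizer theorem and the primary decomposition of central division algebras. A tensor product of division algebras of coprime finite dimensions is a division algebra.

Over a finite extension $K$ of $\Qp$, we have $\inv\colon\Br(K)\simeq\Q/\Z$. The degree of a central division algebra $D$ is the order of its invariant, and a finite extension of scalars multiplies the invariant by its degree. A field extension of $K$ embeds in $D$ over $K$ if and only if its degree divides that of $D$.

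Finally, $\Qp$ has finitely many extensions of each degree. So there are finitely many division algebras of each finite dimension, and $\overline{\Q}_p$ has countable dimension.

\begin{lemma}\label{lem:embed}
Let $H$ be a finite-dimensional division algebra of degree $m$, with centre $K$ of dimension $k$. Let $\lambda=d/h$. Then $H$ embeds in $D(\lambda)$ if and only if $k\mid h$ and
$$\inv(H)_\ell=(k\lambda)_\ell\qquad\text{for every prime }\ell\mid m.$$
\end{lemma}

\begin{proof}
The field $K$ embeds in $D(\lambda)$ if and only if $k\mid h$. Fix such an embedding. The centralizer $D'$ of $K$ is a central division $K$-algebra with invariant $k\lambda$. By Skolem--Noether, $H$ embeds in $D(\lambda)$ if and only if it embeds in $D'$ over $K$.

If it does, then $D'=H\otimes_KH'$, where $H'$ is the centralizer of $H$. Let $m'$ be the degree of $H'$. The order of $\inv(D')$ equals $mm'$ and divides $\operatorname{lcm}(m,m')$. Hence $m$ and $m'$ are coprime, which gives the stated equalities. Conversely, these equalities say that $H$ is the tensor product of some of the primary components of $D'$.
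\end{proof}

\begin{lemma}\label{lem:congruence}
Every finite-dimensional division algebra $H$ embeds in some $D(d/h)$. It then embeds in $D(d'/h')$ whenever $\dim H$ divides $dh'-d'h$.
\end{lemma}

\begin{proof}
We keep the notation above, so $\dim H=km^2$. Write $\inv(H)=e/m$ with $e$ prime to $km$. Then $H$ embeds in $D(e/(km))$ by Lemma \ref{lem:embed}.

Suppose that $H$ embeds in $D(d/h)$ and that $km^2\mid dh'-d'h$. Since $k\mid h$ and $d$ is prime to $h$, we get $k\mid h'$. Let $\ell\mid m$. Comparing orders in Lemma \ref{lem:embed} gives
$$0<v_\ell(h)=v_\ell(km)<v_\ell(dh'-d'h).$$
Hence $\ell\mid h'$, so $\ell\nmid dd'$, and therefore $v_\ell(h')=v_\ell(h)$. It follows that
$$v_\ell\big(k(d/h-d'/h')\big)\geq v_\ell(k)+v_\ell(km^2)-2v_\ell(km)=0.$$
So the criterion of Lemma \ref{lem:embed} also holds for $d'/h'$.
\end{proof}

\section{Colimit objects $\cO(\theta^-)$ and bimodules}\label{sec:colimit}

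In this section, we fix $\theta$ and write $V_i\coloneqq\Hom(E_i,E_{i+1})$.

\subsection{Morphisms of colimit objects} For $g,g'\in\cG_\theta$ and $N\geq0$, put
$$H_N(g,g')\coloneqq\Big\{(x_i)\in\prod_{i\geq N}D_i\ \Big|\ x_{i+1}g_i=g_i'x_i\text{ for all }i\geq N\Big\},$$
and let $H_N(g)\coloneqq H_N(g,g)$. In such a sequence, $x_i=0$ if and only if $x_{i+1}=0$. Hence the projections $H_N(g,g')\to D_i$ and $H_N(g,g')\to H_{N+1}(g,g')$ are injective.

\begin{prop}[{\cite[Theorem 5.3]{DJL}}]\label{prop:rigid}
We have
$$\Hom(\cO(\theta^-,g),\cO(\theta^-,g'))=\bigcup_NH_N(g,g').$$
In particular, every nonzero morphism $\cO(\theta^-,g)\to\cO(\theta^-,g')$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:farey}, we may view $E_i$ as a subsheaf of $\cO(\theta^-,g)$. Let $E_i'$ be the corresponding subsheaf of $S'=\cO(\theta^-,g')$. The quotient $E_i/E_0$ is an iterated extension of bundles $F_t$ with $t<i$. The quotient $S'/E_i'$ is a directed union of iterated extensions of bundles $F_t$ with $t\geq i$. The slopes of the $F_t$ decrease strictly, so $\Hom(E_i/E_0,S'/E_i')=0$. In other words,
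\begin{equation}\label{eq:rigid}
\text{if $\varphi\colon E_i\to S'$ satisfies $\varphi(E_0)\subseteq E_i'$, then $\varphi(E_i)\subseteq E_i'$.}
\end{equation}
A morphism $\cO(\theta^-,g)\to S'$ sends the coherent sheaf $E_0$ into some $E_N'$. By \eqref{eq:rigid}, it sends $E_i$ into $E_i'$ for all $i\geq N$.
\end{proof}

\subsection{Generic morphisms} Let $B$ be a division algebra with given embeddings in $D_i$ and in $D_{i+1}$.

\begin{definition}
A morphism $v\in V_i$ is \emph{$B$-linear} if $bv=vb$ for all $b\in B$. It is \emph{$B$-generic} if, in addition, the map
$$D_{i+1}\otimes_BD_i\longrightarrow V_i,\qquad y\otimes x\longmapsto yvx,$$
is injective.
\end{definition}

\begin{lemma}\label{lem:generic}\leavevmode
\begin{enumerate}
\item If $v$ is $B$-generic and $yv=vx$ with $x\in D_i$ and $y\in D_{i+1}$, then $x$ and $y$ are the images of one element of $B$.
\item For every finite-dimensional $(D_{i+1},D_i)$-subbimodule $W\subset V_i$, there is a $B$-generic $v$ with $D_{i+1}vD_i\cap W=0$. Here $D_{i+1}vD_i$ is the subbimodule generated by $v$.
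\item The $B$-generic morphisms are dense among the $B$-linear ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis $e_1=1,e_2,\dots,e_r$ of $D_i$ as a left $B$-vector space, and write $x=\sum b_se_s$. By genericity, $y\otimes e_1=\sum b_s\otimes e_s$ in
$$D_{i+1}\otimes_BD_i=\bigoplus_sD_{i+1}\otimes e_s.$$
So $b_s=0$ for $s>1$, and both $x$ and $y$ are images of $b_1$.

(2) The algebra $R=D_{i+1}\otimes D_i^{\mathrm{op}}$ is central simple, so every $R$-module is a direct sum of copies of one simple module. By Theorem \ref{thm:FF}(2), a complement of $W$ in $V_i$ has infinite length. It therefore contains a copy of the finite-dimensional $R$-module $D_{i+1}\otimes_BD_i$. Take $v$ to be the image of $1\otimes1$.

(3) Given a $B$-linear $v_0$, choose $v$ as in (2) for $W=D_{i+1}v_0D_i$. Reducing modulo $W$, we see that $v_0+tv$ is $B$-generic for every $t\in\Qp^\times$.
\end{proof}

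\begin{lemma}\label{lem:chain}
Let $B_0\subseteq B_1\subseteq\cdots$ be division algebras with embeddings $\iota_i\colon B_i\to D_i$. Suppose that each $g_i$ is $B_i$-generic with respect to $\iota_i$ and $\iota_{i+1}|_{B_i}$. Then $H(g)\simeq\bigcup_iB_i$.
\end{lemma}

\begin{proof}
Generic morphisms are nonzero, so $g\in\cG_\theta$. The maps $B_N\to H_N(g)$, $b\mapsto(\iota_i(b))_{i\geq N}$, are compatible embeddings. Let $(x_i)\in H_N(g)$. By Lemma \ref{lem:generic}(1), for each $i\geq N$ there is $b_i\in B_i$ with $x_i=\iota_i(b_i)$ and $x_{i+1}=\iota_{i+1}(b_i)$. Hence $b_{i+1}=b_i$ for all $i\geq N$, and $(x_i)$ is the image of $b_N$. So $B_N\simeq H_N(g)$, and we conclude by Proposition \ref{prop:rigid}.
\end{proof}

\subsection{Admissible algebras} We can now remove the curve from the problem.

\begin{definition}
An algebra is \emph{$\theta$-admissible} if it is a locally finite division algebra of at most countable dimension, and each of its finite-dimensional subalgebras embeds in $D_i$ for all sufficiently large $i$.
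\end{definition}

\begin{theorem}\label{thm:admissible}
An algebra occurs at $\theta$ if and only if it is $\theta$-admissible. In that case, it is the endomorphism algebra of at least $2^{\aleph_0}$ pairwise non-isomorphic bundles $\cO(\theta^-,g)$.
\end{theorem}

\begin{proof}
The algebra $H(g)=\bigcup_NH_N(g)$ is admissible, since $H_N(g)$ embeds in $D_i$ for $i\geq N$.

Conversely, write an admissible algebra $H$ as the union of a chain of finite-dimensional subalgebras $\Qp=B_0\subseteq B_1\subseteq\cdots$. After repeating terms, we may assume that $B_i$ embeds in $D_i$ for every $i$. Lemma \ref{lem:generic}(2) provides $B_i$-generic morphisms $g_i$, and $H(g)\simeq H$ by Lemma \ref{lem:chain}.

By Lemma \ref{lem:generic}(2) again, for each $i$ there are two choices of $g_i$ that generate different subbimodules of $V_i$. This gives $2^{\aleph_0}$ sequences. If $\cO(\theta^-,g)\simeq\cO(\theta^-,g')$, then $D_{i+1}g_iD_i=D_{i+1}g_i'D_i$ for $i\gg0$ by Proposition \ref{prop:rigid}. So each isomorphism class accounts for at most countably many of these sequences.
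\end{proof}

\section{Endomorphism algebras and continued fractions}\label{sec:algebras}

We will use the identities
\begin{equation}\label{eq:cf}
q_{2i+2}=q_{2i}+a_{2i+2}q_{2i+1},\qquad \beta_{2i+2}-\beta_{2i}=\frac{a_{2i+2}}{q_{2i}q_{2i+2}}.
\end{equation}
An integer divides $c(\theta)$ if and only if it divides $q_{2i}$ for all large $i$, and similarly for $a(\theta)$ and $a_{2i}$. Since $q_{2i}$ and $q_{2i+1}$ are coprime, the first identity shows that $c(\theta)$ divides $a(\theta)$. Hence
\begin{equation}\label{eq:cd}
c(\theta)\mid d(\theta)\mid c(\theta)^2.
\end{equation}

\subsection{The algebras $\Delta_\theta(K,\Sigma)$}\label{subsec:finite} We first explain the inequalities in Definition \ref{def:Delta}.

\begin{lemma}\label{lem:Sigma}
Let $K/\Qp$ have finite degree $k$ dividing $c(\theta)$. Then $\ell\in\Sigma_\theta(K)$ if and only if $(k\beta_{2i})_\ell$ is nonzero and independent of $i$ for $i\gg0$. In that case, this element has order $\ell^{\gamma_\ell-\kappa_\ell}$.
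\end{lemma}

\begin{proof}
For large $i$, the order of $(k\beta_{2i})_\ell$ is $\ell^{v_\ell(q_{2i})-\kappa_\ell}$. If this element is eventually constant and nonzero, then $v_\ell(q_{2i})$ is eventually constant and greater than $\kappa_\ell$. So $\kappa_\ell<\gamma_\ell<\infty$, and the second identity in \eqref{eq:cf} gives $\kappa_\ell+\alpha_\ell\geq2\gamma_\ell$.

Conversely, let $\ell\in\Sigma_\theta(K)$. Then $\alpha_\ell>\gamma_\ell$, so by the first identity $q_{2i}$ is eventually constant modulo $\ell^{\gamma_\ell+1}$. Hence $v_\ell(q_{2i})=\gamma_\ell>\kappa_\ell$ for large $i$. The second identity now gives $v_\ell(k\beta_{2i+2}-k\beta_{2i})\geq0$ for large $i$.
\end{proof}

Thus $\Delta_\ell(K)$ is well defined when $K/\Qp$ is finite. For general $K$ and $\ell\in\Sigma_\theta(K)$, choose a finite subextension $K'$ with $v_\ell([K':\Qp])=\kappa_\ell$. Then $\ell\in\Sigma_\theta(K')$, and $K$ is a union of finite extensions of $K'$ of degree prime to $\ell$. So $\Delta_\ell(K)$ is again well defined: it is the division algebra $\Delta_\ell(K')\otimes_{K'}K$, of degree $\ell^{\gamma_\ell-\kappa_\ell}$ over $K$.

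\begin{prop}\label{prop:finite}\leavevmode
\begin{enumerate}
\item The finite-dimensional $\theta$-admissible algebras are the algebras $\Delta_\theta(K,\Sigma)$ for which $K/\Qp$ and $\Sigma$ are finite.
\item Every $\Delta_\theta(K,\Sigma)$ is $\theta$-admissible, and
\begin{equation}\label{eq:dim}
v_\ell\big([\Delta_\theta(K,\Sigma):\Qp]\big)=\begin{cases}\kappa_\ell&\text{if }\ell\notin\Sigma,\\ 2\gamma_\ell-\kappa_\ell&\text{if }\ell\in\Sigma.\end{cases}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) combines Lemmas \ref{lem:embed} and \ref{lem:Sigma}.

For (2), let $T\subseteq\Sigma$ be finite, and let $K'\subseteq K$ be a finite subextension with $v_\ell([K':\Qp])=\kappa_\ell$ for all $\ell\in T$. Then $\Delta_\theta(K,T)\simeq\Delta_\theta(K',T)\otimes_{K'}K$. This is the directed union of the algebras $\Delta_\theta(K'',T)$, where $K''$ runs through the finite extensions of $K'$ in $K$. So every finite subset of $\Delta_\theta(K,\Sigma)$ lies in one of the algebras of (1). Taking the least common multiple of their dimensions gives \eqref{eq:dim}. The dimension of $\Delta_\theta(K,\Sigma)$ is at most countable because that of $K$ is.
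\end{proof}

\subsection{Infinite-dimensional algebras} The converse of Proposition \ref{prop:finite}(2) needs some care, because the centres in a chain of subalgebras need not be nested. Primary decompositions of locally finite division algebras over local and related fields have been established by Chipchakov (see \cite{Ch} and the references there). We need to identify the centre and the factors in terms of $\theta$, so we give a direct proof.

\begin{prop}\label{prop:structure}
Let $H$ be $\theta$-admissible, with centre $K$. Then $[K:\Qp]$ divides $c(\theta)$, and $H\simeq\Delta_\theta(K,\Sigma)$ for some $\Sigma\subseteq\Sigma_\theta(K)$.
\end{prop}

\begin{proof}
Each finite subextension of $K$ embeds in $D_i$ for large $i$, which gives the first claim.

Write $H$ as an increasing union of finite-dimensional subalgebras $H_j$. By Proposition \ref{prop:finite}(1), $H_j\simeq\Delta_\theta(K_j,\Sigma_j)$, where $K_j$ is the centre of $H_j$ and $\Sigma_j$ is the set of primes dividing its degree $m_j$. Inside $H$, put $L_j=K_jK$ and $B_j=H_jK$. The algebra $H_j\otimes_{K_j}L_j$ is simple, so it maps isomorphically onto $B_j$. Thus $B_j$ is a division algebra of finite dimension over $K$, with centre $L_j$ and degree $m_j$.

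\emph{Step 1: for each prime $\ell$, the degree $[L_j:K]$ is prime to $\ell$ for $j\gg0$.}
Let $t\geq j$. The subalgebra $B_jL_t\simeq B_j\otimes_{L_j}L_jL_t$ of $B_t$ has a maximal subfield of degree $m_j[L_jL_t:L_t]$ over $L_t$. Hence
\begin{equation}\label{eq:divide}
m_j\,[L_jL_t:L_t]\quad\text{divides}\quad m_t.
\end{equation}
In particular, the sets $\Sigma_j$ increase. Let $\Sigma$ be their union. The nondecreasing sequence $v_\ell(m_j)$ is zero for $\ell\notin\Sigma$, and is bounded by $\gamma_\ell<\infty$ for $\ell\in\Sigma$. So it is eventually constant. By \eqref{eq:divide}, it now suffices to find, for each $j$, some $t\geq j$ with $[L_jL_t:L_t]=[L_j:K]$.

Write $L_j=K(z)$. Let $P$ and $P_t$ be the minimal polynomials of $z$ over $K$ and over $L_t$. The fields $L_t$ commute with each other, so they lie in one commutative subfield of $H$. Over that field, $P$ has finitely many monic divisors. Hence one polynomial equals $P_t$ for infinitely many $t$. Its coefficients commute with $H_t$ for infinitely many $t$, so they lie in $K$. Therefore $P_t=P$ for these $t$, as required.

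\emph{Step 2: the primary components of $B_j$.}
Let $\ell\in\Sigma$, and let $j$ be large. Since $H_j\otimes_{K_j}L_j$ is a division algebra, every finite subextension of $L_j/K_j$ has degree prime to $m_j$, hence prime to $\ell$. Together with Step 1, this gives
$$v_\ell([K_j:\Qp])=v_\ell([L_j:\Qp])=v_\ell([K:\Qp]).$$
As $\ell\in\Sigma_\theta(K_j)$, we get $\ell\in\Sigma_\theta(K)$. Moreover, the $\ell$-primary component of $B_j$ is
$$\Delta_\ell(K_j)\otimes_{K_j}L_j\simeq\Delta_\ell(K)\otimes_KL_j.$$
Indeed, both sides have the same degree, and both represent the $\ell$-primary part of the class of $D_i\otimes L_j$ for large $i$.

\emph{Step 3: central subalgebras.}
Let $B\subseteq H$ be a $K$-subalgebra of finite dimension over $K$. Let $T$ be a finite set of primes containing all prime factors of $\dim_KB$, and put $A=\Delta_\theta(K,T\cap\Sigma)$. We claim that $B$ lies in a $K$-subalgebra of $H$ isomorphic to $A$ over $K$.

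For large $j$ we have $B\subseteq B_j$, and Step 2 gives $B_j\simeq A\otimes_KB'$. Here $B'$ is the tensor product over $L_j$ of the primary components of $B_j$ at the primes outside $T$. By Step 1, for large $j$ no prime in $T$ divides $\dim_KB'$.

The algebra $R=B\otimes_KA^{\mathrm{op}}$ is simple. The $R$-modules $R$ and $B_j$ have $K$-dimensions $\dim_KB\cdot\dim_KA$ and $\dim_KB'\cdot\dim_KA$. So the $K$-dimension of the simple $R$-module divides their greatest common divisor, which is $\dim_KA$. Hence there is an $R$-module of $K$-dimension $\dim_KA$. It is a one-dimensional right $A$-vector space, and the action of $B$ on it gives a $K$-embedding $B\to A$.

Now $B\otimes_KL_j$ is a division algebra, since the factors have coprime dimensions over $K$. The inclusion $B\subseteq B_j$ and the composite $B\to A\subseteq B_j$ extend to two $L_j$-embeddings of it in $B_j$. They are conjugate by Skolem--Noether. So a conjugate of $A$ contains $B$, which proves the claim.

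\emph{Step 4: conclusion.}
Applying Step 3 repeatedly, we write $H$ as the union of a chain $A_1\subseteq A_2\subseteq\cdots$ with $A_n\simeq\Delta_\theta(K,T_n)$ over $K$, where the finite sets $T_n$ increase to $\Sigma$. By Skolem--Noether, each of these isomorphisms can be changed by an inner automorphism so that it extends the previous one. Their union is an isomorphism $H\simeq\Delta_\theta(K,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The centre of $\Delta_\theta(K,\Sigma)$ is $K$. By \eqref{eq:dim}, $\Sigma$ is the set of primes $\ell$ with $v_\ell([\Delta_\theta(K,\Sigma):\Qp])>\gamma_\ell$. The other statements follow from Theorem \ref{thm:admissible} and Propositions \ref{prop:finite} and \ref{prop:structure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Both values in \eqref{eq:dim} are at most $\min(\alpha_\ell,2\gamma_\ell)=v_\ell(d(\theta))$. Conversely, let $n$ be a supernatural divisor of $d(\theta)$, and put $\Sigma=\{\ell\mid v_\ell(n)>\gamma_\ell\}$. Let $\kappa_\ell=v_\ell(n)$ for $\ell\notin\Sigma$, and $\kappa_\ell=2\gamma_\ell-v_\ell(n)$ for $\ell\in\Sigma$. Let $K$ be the unramified extension of degree $\prod\ell^{\kappa_\ell}$. Then $\Sigma\subseteq\Sigma_\theta(K)$ and $[\Delta_\theta(K,\Sigma):\Qp]=n$.

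Every integer dividing $a(\theta)$ is at most $\liminf a_{2i}$, which gives the inequality. Statements (1) and (2) follow from \eqref{eq:cd}. For (3), formula \eqref{eq:dim} shows that $H(g)$ is commutative if and only if $[H(g):\Qp]$ divides $c(\theta)$.
\end{proof}

\subsection{Varying the slope} The estimates in this subsection are of the kind used by Good \cite{Go}, who showed that the numbers with $a_n\to\infty$ form a set of Hausdorff dimension $\frac12$. By an \emph{interval of level $n$} we mean the interval of numbers with given $a_0,\dots,a_n$. Its length is $1/(q_n(q_n+q_{n-1}))$, and
$$a_1\cdots a_n\leq q_n\leq(a_1+1)\cdots(a_n+1).$$

\begin{proof}[Proof of Theorem \ref{thm:vary}]
\emph{Upper bounds.} For a set $J$ of positive integers, let $Y(J)$ be the set of irrational numbers with $a_{2i}\in J$ for all large $i$. Let $s>\frac12$, and suppose that
$$\rho\coloneqq\zeta(2s)\sum_{b\in J}b^{-2s}<1.$$
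Then $Y(J)$ has Hausdorff dimension at most $s$. Indeed, it is a countable union of sets on which $a_0,\dots,a_{2N}$ are fixed and $a_{2i}\in J$ for $i>N$. Such a set is covered by intervals of level $2n$, and the sum of the $s$-th powers of their lengths is at most $\rho^{n-N}$.

If an algebra other than $\Qp$ occurs at $\theta$, then some prime $\ell$ divides $a(\theta)$ by Corollary \ref{cor:dim}. So $\theta\in Y(\ell\Z_{>0})$. For this set, $\rho\leq(2^{-s}\zeta(2s))^2$. Since $\zeta(2)<2$, this is less than $1$ for some $s<1$ independent of $\ell$. This proves (3).

If an infinite-dimensional algebra occurs at $\theta$, then $a_{2i}\to\infty$ by Corollary \ref{cor:dim}. So $\theta\in Y(\Z_{\geq M})$ for every $M$. For each $s>\frac12$ we have $\rho<1$ when $M$ is large. This gives the upper bounds in (2).

\emph{Construction.} The condition in (1) is necessary by Theorem \ref{thm:admissible}. Let $H$ satisfy it. Repeating terms if needed, write $H$ as an increasing union of subalgebras $B_i$, $i\geq1$, with $n_i\coloneqq\dim B_i\leq i$. By Lemma \ref{lem:congruence}, $B_i$ embeds in some $D(d_i/h_i)$. Put $u_i=(d_i,h_i)$ and $w_n=(p_n,q_n)$, so that $w_{-1}=(1,0)$ and $w_n=a_nw_{n-1}+w_{n-2}$.

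Take $a_0=0$, and suppose that $a_1,\dots,a_{2i-2}$ have been chosen. The integers $\det(w_{2i-2},u_i)$ and $\det(w_{2i-3},u_i)$ are coprime, since $u_i$ is primitive and $w_{2i-2},w_{2i-3}$ form a basis of $\Z^2$. So there is a residue class of $a_{2i-1}$ modulo $n_i$ for which $\det(w_{2i-1},u_i)$ is prime to $n_i$. For each such $a_{2i-1}$, there is a residue class of $a_{2i}$ modulo $n_i$ for which $n_i$ divides $\det(w_{2i},u_i)$. With these choices, $B_i$ embeds in $D(\beta_{2i})$ by Lemma \ref{lem:congruence}. Hence $H$ is $\theta$-admissible for every resulting $\theta$. This proves (1).

\emph{Lower bound.} Fix one such residue class at each stage, depending on the earlier choices. Choose $a_n$ uniformly at random among the integers of that class in $[2^n,2^{n+1})$. The modulus is at most $n$, so there are at least $2^{n-1}/n$ choices. We obtain a probability measure $\mu$ on a compact set $Y$ of numbers at which $H$ occurs. Every interval of level $n$ has mass at most $2^{-n^2/2+o(n^2)}$, and $\log_2q_n=n^2/2+O(n)$ uniformly on $Y$.

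Let $\theta\in Y$. Its interval of level $n+1$ lies between the two intervals obtained by replacing $a_{n+1}$ with $a_{n+1}\pm1$. These lie in its interval of level $n$, and they have length at least $\delta_n=2^{-n^2-bn}$ for an absolute constant $b>0$. So, for $s<\frac12$, large $n$ and $\delta_{n+1}\leq r<\delta_n$, we have
$$\mu([\theta-r,\theta+r])\leq2^{-n^2/2+o(n^2)}\leq r^s.$$
By the mass distribution principle \cite[\S4.1]{Fa}, $Y$ has Hausdorff dimension at least $\frac12$. This completes the proof of (2).
\end{proof}

\subsection{Varying the morphisms} We now fix $\theta$ again.

\begin{proof}[Proof of Theorem \ref{thm:strata}]
For $M>N$, let $H_{N,M}(g)$ be the algebra of tuples $(x_N,\dots,x_M)$, with $x_i\in D_i$, such that $x_{i+1}g_i=g_ix_i$ for $N\leq i<M$. Viewed inside $D_N$, these algebras decrease with $M$, and their intersection is $H_N(g)$. So $H_{N,M}(g)=H_N(g)$ for large $M$.

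We claim that $H_{N,M}(g')$ embeds in $H_{N,M}(g)$ when $(g'_N,\dots,g'_{M-1})$ is close to $(g_N,\dots,g_{M-1})$. Suppose not. There are only finitely many division algebras of dimension at most $\dim D_N$. So we find tuples $g^{(n)}$ converging to $(g_N,\dots,g_{M-1})$ such that all $H_{N,M}(g^{(n)})$ are isomorphic to one algebra $B$, which does not embed in $H_{N,M}(g)$. An embedding $B\to D_i$ preserves the unique absolute value extending that of $\Qp$, so these embeddings form a compact set. Along a subsequence, the embeddings $B\simeq H_{N,M}(g^{(n)})\to D_i$ therefore converge for $N\leq i\leq M$. Their limits define an embedding $B\to H_{N,M}(g)$, a contradiction.

Choose $N_0<N_1<\cdots$ with $H_{N_k,N_{k+1}}(g)=H_{N_k}(g)$. The blocks of coordinates $N_k\leq i<N_{k+1}$ are disjoint. So the claim gives a box neighbourhood of $g$ such that, for $g'$ in it, every $H_{N_k}(g')$ embeds in $H(g)$.

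It remains to make these embeddings compatible. By Theorem \ref{thm:main}, $H(g)$ is an increasing union of finite-dimensional central algebras over its centre $K$. Let $B$ be a finite-dimensional division algebra. By Skolem--Noether, two embeddings $B\to H(g)$ are conjugate if the induced maps $B\otimes K\to H(g)$ have the same kernel. The semisimple algebra $B\otimes K$ has finitely many two-sided ideals, so there are finitely many conjugacy classes of embeddings. By K\"onig's lemma, we can choose classes for all the $H_{N_k}(g')$ that are compatible under restriction. Conjugating successively, we get compatible embeddings, and hence an embedding $H(g')\to H(g)$.

This proves the first statement, and one inclusion in the description of the closure. For the other, suppose that $H\subseteq H(g)$. Put $B_i=H\cap H_i(g)$, and embed $B_i$ in $D_i$ by the projection. Then $g_i$ is $B_i$-linear. By Lemma \ref{lem:generic}(3), every box neighbourhood of $g$ contains a sequence $g'$ such that each $g_i'$ is $B_i$-generic. By Lemma \ref{lem:chain}, $H(g')\simeq\bigcup_iB_i=H$.
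\end{proof}

\section{Homological algebra of limit objects}\label{sec:limit}

For a real number $\rho$, let $\cF_\rho$ be the class of quasi-coherent sheaves $M$ such that $\deg A\leq\rho\rank A$ for all coherent $A\subseteq M$. Equivalently, $\Hom(A,M)=0$ for every semistable coherent sheaf $A$ with slope in $(\rho,\infty]$. So $\cF_\rho$ is closed under products and filtered colimits in $\QCoh(X)$. Each of its objects is a directed union of vector bundles with slopes at most $\rho$. Since $\beta_{2j+1}\to\theta$, every $\cO(\theta^+,f)$ lies in $\cF_\theta$.

\subsection{Extension of morphisms} We first prove an extension property for $\cO$, and then transfer it to the limit objects.

\begin{lemma}\label{lem:extendO}
If $N\subseteq M$ are quasi-coherent and $M/N\in\cF_0$, then every morphism $N\to\cO$ extends to $M$.
\end{lemma}

\begin{proof}
Consider the extensions to subsheaves $N'\supseteq N$ with $M/N'\in\cF_0$. Since $\cF_0$ is closed under filtered colimits, Zorn's lemma gives a maximal one. Suppose that $N'\neq M$. The degrees of the nonzero coherent subsheaves of $M/N'$ are nonpositive integers, so one of these subsheaves, say $N''/N'$, has the largest degree.

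Then $M/N''\in\cF_0$, because a coherent subsheaf of positive degree would have a coherent preimage in $M/N'$ of larger degree than $N''/N'$. Also $\Ext^1(N''/N',\cO)=0$ by Theorem \ref{thm:FF}. So the morphism extends to $N''$, contradicting maximality.
\end{proof}

\begin{prop}\label{prop:extendL}
If $N\subseteq M$ are quasi-coherent and $M/N\in\cF_\theta$, then every morphism $N\to\cO(\theta^+,f)$ extends to $M$.
\end{prop}

\begin{proof}
The sheaf $T=\varinjlim F_j^\vee$ is flat. Naturally in $M$, we have
$$\Hom(M,\cO(\theta^+,f))=\varprojlim\Hom(M\otimes F_j^\vee,\cO)=\Hom(M\otimes T,\cO).$$
The cokernel $(M/N)\otimes T$ of $N\otimes T\hookrightarrow M\otimes T$ is a filtered colimit of bundles $A\otimes F_j^\vee$, where $A$ has slopes at most $\theta$. These bundles have negative slopes, since $\beta_{2j+1}>\theta$. So the cokernel lies in $\cF_0$, and Lemma \ref{lem:extendO} applies.
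\end{proof}

\subsection{Colimit objects inside limit objects} The next lemma expresses the stability of $\cO(\theta^-,g)$.

\begin{lemma}\label{lem:simple}
Let $S=\cO(\theta^-,g)$ and $M\in\cF_\theta$. Every nonzero morphism $\varphi\colon S\to M$ is injective, and its cokernel lies in $\cF_\theta$.
\end{lemma}

\begin{proof}
For large $i$, the sheaf $\varphi(E_i)$ is a nonzero quotient of $E_i$ with slope at most $\theta<\beta_{2i+1}$. So $\varphi$ is injective by Lemma \ref{lem:farey}(1).

Let $A\subseteq M/S$ be coherent, and choose a coherent $A'\subseteq M$ that maps onto $A$. For large $i$ we have $A'\cap S\subseteq E_i$, so the subsheaf $A'+E_i$ of $M$ is an extension of $A$ by $E_i$. Hence
$$\deg A-\theta\rank A\leq\theta q_{2i}-p_{2i}.$$
The right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Theorem \ref{thm:DJL}(1), $\Hom(S,L)$ has uncountable dimension over $\Qp$. Since $\End(S)$ has at most countable dimension, the first claim follows.

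For each $S$, choose a basis of the right $\End(S)$-vector space $\Hom(S,L)$. Let $N$ be the direct sum, over all $S$, of one copy of $S$ for each basis vector. We claim that the evaluation map $N\to L$ is injective, with cokernel in $\cF_\theta$.

By passing to a filtered colimit, it suffices to treat finite subsums, and we argue by induction. Suppose that the claim holds for a finite subsum $N_0$, and let $\varphi\colon S\to L$ be a further basis vector. There are no nonzero morphisms between different representatives $S$, by Proposition \ref{prop:rigid}. So if $\varphi$ factored through $N_0$, it would be an $\End(S)$-linear combination of other basis vectors. Hence $S\to L/N_0$ is nonzero, and Lemma \ref{lem:simple} completes the induction.

An element of the product in the theorem assigns a morphism $S\to L'$ to each basis vector. So it is the same as a morphism $N\to L'$. This morphism extends to $L$ by Proposition \ref{prop:extendL}, which proves surjectivity.

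For the last statement, we use the following facts about a locally finitely presented Grothendieck category, such as $\QCoh(X)$; see \cite[\S\S3.3--3.5]{CB}. An object $M$ is pure-injective if, for every set $I$, the summation map $M^{(I)}\to M$ factors through the product $M^I$. The pure-injective objects form a category equivalent to that of the injective objects of a Grothendieck category. So an indecomposable pure-injective object has a local endomorphism ring.

The quotient $L^I/L^{(I)}$ is the filtered colimit of the products $L^{I\smallsetminus J}$ over the finite sets $J\subseteq I$, so it lies in $\cF_\theta$. By Proposition \ref{prop:extendL}, $L$ is pure-injective. On the other hand, $\End(L)$ surjects onto the endomorphism ring of an infinite-dimensional vector space, so it is not local. Hence $L$ is decomposable.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Extensions between colimit objects} In \cite[Theorem 5.14(3)]{DJL}, the group $\Ext^1(\cO(\theta^-,g),\cO(\theta'^-,g'))$ is stated to vanish for $\theta'\geq\theta$. We have not used this statement. The case $\theta'=\theta$ needs to be corrected, because of a $\varprojlim^1$ term.

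\begin{prop}
For all $g,g'\in\cG_\theta$, we have $\Ext^1(\cO(\theta^-,g),\cO(\theta^-,g'))\neq0$.
\end{prop}

\begin{proof}
We use the notation from the proof of Proposition \ref{prop:rigid}. Put $W_i=\Hom(E_i,S')$. Since $\Hom(F_i,S')=0$, restriction gives inclusions $W_0\supseteq W_1\supseteq\cdots$. The exact sequence $0\to\bigoplus E_i\to\bigoplus E_i\to\cO(\theta^-,g)\to0$ shows that the Ext group contains $\varprojlim^1W_i$. This is the cokernel of $W_0\to\varprojlim W_0/W_i$.

The space $W_0$ is the union of the subspaces $U_i=\Hom(E_0,E_i')$, and $W_i\cap U_i$ is finite-dimensional by \eqref{eq:rigid}. The infinite-dimensional space $\Hom(E_i,E_{i+1}')$ lies in $W_i\cap U_{i+1}$, so it meets $W_{i+1}$ in a finite-dimensional space. Thus $W_i/W_{i+1}$ is infinite-dimensional, and therefore $W_i\not\subseteq U_i+W_{i+1}$.

We can now choose $w_i\in W_i$ inductively so that $w_0+\dots+w_i\notin U_i+W_{i+1}$. The element $\sum w_i$ of $\varprojlim W_0/W_i$ does not come from any $U_i$. Hence it does not come from $W_0$.
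\end{proof}

\subsection{Dependence on the morphisms} By Theorem \ref{thm:main}, the isomorphism class of $\cO(\theta^-,g)$ depends on $g$ for every $\theta$. By Theorem \ref{thm:limit}, the vanishing of Hom-spaces that separates colimit objects has no analogue for limit objects. We have not been able to decide the following.

\medskip
\noindent\textbf{Question}: Is the isomorphism class of $\cO(\theta^+,f)$ in $\QCoh(X)$ independent of $f$?

\begin{thebibliography}{DJL26}

\bibitem[AK15]{AK} L. Angeleri H\"ugel and D. Kussin, \emph{Large tilting sheaves over weighted noncommutative regular projective curves}, arXiv:1508.03833.

\bibitem[Bri07]{Br} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Chi24]{Ch} I. D. Chipchakov, \emph{On K\"othe's normality question for locally finite-dimensional central division algebras}, arXiv:2403.14564.

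\bibitem[CB94]{CB} W. Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra \textbf{22} (1994), 1641--1674.

\bibitem[DJL24]{DJL} H. Du, Q. Jiang and Y. Liu, \emph{Continuum envelopes on Fargues--Fontaine curves and elliptic curves}, arXiv:2404.04551.

\bibitem[DJL26]{DJL2} H. Du, Q. Jiang and Y. Liu, \emph{Modular variants of $p$-adic fundamental sequence}, arXiv:2606.12220.

\bibitem[Fal03]{Fa} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem[FF18]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406}, 2018.

\bibitem[Goo41]{Go} I. J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem[KL19]{KL} D. Kussin and R. Laking, \emph{Cotilting sheaves over weighted noncommutative regular projective curves}, arXiv:1911.02485.

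\bibitem[LB18]{LB} A.-C. Le Bras, \emph{Espaces de Banach--Colmez et faisceaux coh\'erents sur la courbe de Fargues--Fontaine}, Duke Math. J. \textbf{167} (2018), 3455--3532.

\bibitem[LM25]{LM1} Y. Liu and B. Ma, \emph{Constructing stable Hilbert bundles via Diophantine approximation}, arXiv:2501.15784.

\bibitem[LM26]{LM2} Y. Liu and B. Ma, \emph{Towards an infinite dimensional Narasimhan--Seshadri theorem}, arXiv:2612.03248.

\bibitem[Pie82]{Pi} R. S. Pierce, \emph{Associative algebras}, Grad. Texts in Math. \textbf{88}, Springer, 1982.

\bibitem[Rap19]{Ra} A. Rapa, \emph{Simple objects in the heart of a t-structure}, Ph.D. thesis, Universities of Trento and Verona, 2019.

\end{thebibliography}
\end{document}
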